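\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\nnz}{nnz}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\title{Decremental Approximate Maximum Eigenvector:\\
A Short Analysis of the Dynamic Power Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Adil and Saranurak: a
$(1+\eps)$-approximate maximum eigenvector and eigenvalue of a positive semi-definite
matrix can be maintained under oblivious updates $A\gets A-vv^\top$ in time nearly linear
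in the size of the input.

The proof rests on one second-moment estimate. With constant probability, the output of
$K$ steps of the power method remains an approximate maximum eigenvector until
$\Tr A^{2K+1}$ has lost an $\Omega(\eps)$ fraction of its value. This gives both the
correctness of the algorithm and a bound on the number of recomputations. It also lowers
the overhead in the running time from $\eps^{-4}\log^3 n\log^6(n/\eps)$ to
$\eps^{-3}\log^3 n$.
\end{abstract}

\section{Introduction}

The maximum eigenvector of a matrix is a basic primitive in data analysis and
optimization. For a fixed positive semi-definite (psd) matrix, the power method with a
random start approximates it using $O(\eps^{-1}\log n)$ matrix-vector
products~\cite{KW92}. When the matrix keeps changing, one would like to avoid paying this
price after every change.

The classical formulas for rank-one modifications~\cite{Gol73,BNS78} are exact, but they
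work with a whole eigendecomposition. Dynamic algebraic methods~\cite{San04,BNS19} spend
time polynomial in $n$ even on a single changed entry, and sketching~\cite{SW23} gives
additive error. Adil and Saranurak~\cite{AS25} were the first to obtain a multiplicative
approximation in polylogarithmic amortized time per non-zero, for updates that decrease
the matrix. Their algorithm stores a few outputs of the power method and recomputes them
once all have become bad. The difficulty lies in showing that this happens rarely. Their
proof is long, and they close by asking:
\begin{center}
\emph{Does the dynamic power method have a simple analysis?}
\end{center}
We show that it does. The problem is the following, where $\|A\|=\lambda_{\max}(A)$ for a
psd matrix $A$.

\begin{problem}[Decremental Maximum Eigenvalue and Eigenvector~\cite{AS25}]\label{prob}
The input consists of $\eps\in(0,1)$, an $n\times n$ matrix $A_0\succeq0$, and vectors
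$v_1,\dots,v_T$ that arrive one at a time. Each matrix $A_t=A_{t-1}-v_tv_t^\top$ is
promised to be psd. At each time $t=0,\dots,T$, the algorithm must hold a number
$\lambda_t$ and a unit vector $w_t$ with
\[
(1-\eps)\|A_t\|\le\lambda_t\le\|A_t\|
\qquad\text{and}\qquad
w_t^\top A_tw_t\ge(1-\eps)\|A_t\|.
\]
\end{problem}

\subsection{Our Results}

An adversary is \emph{oblivious} if it fixes the whole update sequence in advance.
Throughout, let
\[
m=\nnz(A_0)+\sum_{t=1}^T\nnz(v_t)
\qquad\text{and}\qquad
L=\ln\frac{\|A_0\|}{\|A_T\|},
\]
with $L=\infty$ if $A_T=0$. The algorithm is not told $T$, $m$ or $L$.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $\eps\in(0,1)$. Against an oblivious adversary, with probability at least
$1-1/n$, Algorithm~\ref{alg} solves Problem~\ref{prob} at all times $t$ and takes total
time
\[
O\left(\frac{\log^3n}{\eps^2}\left(1+\frac{L}{\eps}\right)m\right).
\]
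\end{theorem}

The main theorem of~\cite{AS25} is the same statement for $\eps>1/n$, with total time
$O(\eps^{-4}\log^3n\,\log^6\frac n\eps\cdot Lm)$. There $L$ has to be read as
$\max\{1,L\}$, since the input must be processed even when $L=0$. So
Theorem~\ref{thm:main} implies it, and saves a factor of at least
$\eps^{-1}\log^6\frac n\eps$.

Algorithm~\ref{alg} is a small variation on their algorithm. It resets its threshold at
each recomputation, which removes their reduction to a decision problem. It also lets the
number of stored vectors grow slowly, so that the failure probability stays below $1/n$
for arbitrarily long update sequences.

\subsection{Comparison with Earlier Proofs}

The only earlier proof of this theorem that we know is the one in~\cite{AS25}. It cuts
the top of the spectrum into $\Theta(\log\frac n\eps)$ levels and keeps a dimension
potential for each. It then classifies the levels as important or not, and bounds the
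projections of a Gaussian vector on the resulting subspaces case by case.\footnote{The
arXiv version of that proof also uses that the span of the top eigenvectors can only
shrink under an update. This holds for commuting matrices but not in general: subtracting
a small multiple of the all-ones matrix from $\mathrm{diag}(1,1/2)$ rotates the top
eigenvector. We need no such containment.} The static power method and the decision
reduction are analyzed separately. The proof below has one potential and compares no
eigenspaces. Its only tools are the inequalities of Jensen and Cauchy--Schwarz and a
union bound.

The potential $\Tr A^{2K+1}$ is borrowed from robust statistics. Diakonikolas, Kane,
Pensia and Pittas~\cite{DKPP23} pair it with the random vectors $A^Kg$ to analyze a
filtering algorithm for robust PCA, building on~\cite{DKKLT22,DKPP22}. They also use the
trace inequality of Lemma~\ref{lem:trace}, for which they cite Jambulapati, Li and
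Tian~\cite{JLT20}. In filtering, the algorithm itself decreases the matrix in order to
drive the potential down. Our contribution is the observation that the same potential
controls how long $A^Kg$ survives an arbitrary fixed sequence of decreases, and that a
single estimate (Lemma~\ref{lem:progress}) gives both its accuracy and its lifetime. That
estimate ends with the usual Paley--Zygmund argument.

\paragraph{Organization.}
Section~\ref{sec:prelim} proves two standard facts. Section~\ref{sec:alg} gives the
algorithm and the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:open} lists open
problems. Appendix~\ref{app}, which is not needed for the theorem, applies the same
estimate to the unmodified algorithm of~\cite{AS25}.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{AS25}, an operation on real numbers or a draw from $N(0,1)$ takes unit time.
We assume $A_0\ne0$ and ignore updates with $v_t=0$, so $T+1\le m$. If $(A_0)_{ii}=0$,
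then psd-ness forces the $i$-th row of every $A_t$ and the $i$-th entry of every $v_t$ to
vanish. Such coordinates are never stored, so an operation on vectors takes $O(m)$ time.

\begin{lemma}[Trace Inequality~\cite{JLT20}]\label{lem:trace}
If $0\preceq B\preceq A$ and $p\ge1$ is an integer, then $\Tr(A^pB)\ge\Tr B^{p+1}$.
\end{lemma}
\begin{proof}
For a unit vector $u$, Jensen's inequality in an eigenbasis of $A$ gives
$u^\top A^pu\ge(u^\top Au)^p$. Write $B=\sum_i\mu_iu_iu_i^\top$ with orthonormal $u_i$.
Since $u_i^\top Au_i\ge\mu_i\ge0$,
\[
\Tr(A^pB)=\sum_i\mu_i\,u_i^\top A^pu_i
\ge\sum_i\mu_i\,(u_i^\top Au_i)^p
\ge\sum_i\mu_i^{p+1}.\qedhere
\]
\end{proof}

\begin{lemma}[Gaussian Moments]\label{lem:moments}
If $C\succeq0$ and $g\sim N(0,I)$, then $\E[g^\top Cg]=\Tr C$ and
$\E[(g^\top Cg)^2]\le3(\Tr C)^2$.
\end{lemma}
\begin{proof}
By rotation invariance we may assume $g^\top Cg=\sum_ic_ig_i^2$ with $c_i\ge0$. Now use
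$\E[g_i^2]=1$ and $\E[g_i^2g_k^2]\le3$ for all $i,k$.
\end{proof}

\section{The Algorithm against an Oblivious Adversary}\label{sec:alg}

Let $K=\lceil4\eps^{-1}\ln n\rceil$. A \emph{sample from} a psd matrix $A$ is the result
of $K$ steps of the power method,
\[
w=\frac{A^Kg}{\|A^Kg\|},\qquad g\sim N(0,I).
\]
The denominator is almost surely non-zero unless $A=0$, in which case we let $w$ be any
unit vector. The algorithm keeps a list $W$ of samples and a threshold $\theta$. We call
an execution of Lines~\ref{line:first}--\ref{line:theta} a \emph{restart}.

\begin{algorithm}[ht]
\caption{Dynamic power method}\label{alg}
\begin{algorithmic}[1]
\State $j\gets0$
\For{$t=0,1,\dots,T$}
  \If{$t=0$, or $w^\top A_tw<\theta$ for all $w\in W$}
    \State $j\gets j+1$ and $R_j\gets\lceil24\ln(nj)\rceil$\label{line:first}
    \State $W\gets$ a list of $R_j$ fresh independent samples from $A_t$
    \State $\theta\gets(1-\eps/2)\max_{w\in W}w^\top A_tw$\label{line:theta}
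  \EndIf
  \State $w_t\gets$ the first $w\in W$ with $w^\top A_tw\ge\theta$
  \State $\lambda_t\gets w_t^\top A_tw_t$
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Proof Overview}

We need the thresholds to be high and the restarts to be few.

\begin{lemma}[Key Lemma]\label{lem:key}
With probability at least $1-1/n$, both of the following hold.
\begin{itemize}
\item[(a)] For every $s$, a restart at time $s$ sets $\theta\ge(1-\eps)\|A_s\|$.
\item[(b)] The number $J$ of restarts is at most
$1+\frac8\eps\bigl(\ln n+(2K+1)L\bigr)$.
\end{itemize}
\end{lemma}

Both parts follow from one statement about the potential
\[
\Phi(A)=\Tr A^{2K+1}.
\]
In it, $A$ plays the role of the matrix at a restart, and $B$ that of a later matrix.

\begin{lemma}[Progress Lemma]\label{lem:progress}
Let $0\preceq B\preceq A$ be fixed matrices with $\Phi(B)\ge e^{-\eps/8}\,\Phi(A)$. With
probability at least $1/12$, a sample $w$ from $A$ satisfies
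$w^\top Bw\ge(1-\eps/2)\|A\|$.
\end{lemma}

Thus some vector of $W$ is likely to stay above the threshold until $\Phi$ has dropped by
a factor $e^{-\eps/8}$, and the range of $\Phi$ limits the number of such drops. We prove
the theorem, the Key Lemma and the Progress Lemma in this order.

\subsection{Proof of Theorem~\ref{thm:main} assuming the Key Lemma}

Suppose that (a) and (b) hold.

\paragraph{Correctness.}
Fix $t$, and let $s\le t$ be the time of the latest restart. By (a) and $A_t\preceq A_s$,
\[
\|A_t\|\ge\lambda_t=w_t^\top A_tw_t\ge\theta\ge(1-\eps)\|A_s\|\ge(1-\eps)\|A_t\|.
\]

\paragraph{Runtime.}
Between restarts we maintain $w^\top A_tw=w^\top A_{t-1}w-(v_t^\top w)^2$ in
$O(\nnz(v_t))$ time for each $w\in W$. Over the whole run this costs
$O(R_Jm)=O(Jm\log n)$. These values only decrease, so each sample becomes the output at
most once, and writing it out costs no more than computing it.

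The $j$-th restart takes $(K+1)R_j$ matrix-vector products, and a product
$A_tx=A_0x-\sum_{i\le t}v_i(v_i^\top x)$ takes $O(m)$ time. For $j\le n^3$ we have
$R_j=O(\log n)$, so the restart costs $O(Km\log n)$.

If $j$ ever exceeds $n^3$, then $n^3<j\le T+1\le m$. From then on we keep $A_t$ as a
dense array. Building and updating it costs $O(n^2+\sum_t\nnz(v_t)^2)=O(nm)=O(Jm)$ in
total. A restart now costs $O(KR_jn^2)=O(Km^{2/3}\log m)=O(Km)$.

The total time is therefore $O(JKm\log n)$. Since $K=O(\eps^{-1}\log n)$ and, by (b),
$J=O(\eps^{-1}(1+L/\eps)\log n)$, the theorem follows.\qed

\subsection{Proof of the Key Lemma: Few Restarts}\label{sec:key}

For a restart at time $s$, let $s'$ be the last time in $\{s,\dots,T\}$ with
$\Phi(A_{s'})\ge e^{-\eps/8}\,\Phi(A_s)$. Call the restart \emph{successful} if one of
its samples $w$ satisfies
\begin{equation}\label{eq:success}
w^\top A_{s'}w\ge(1-\eps/2)\|A_s\|.
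\end{equation}

Condition on the run up to the moment when the $j$-th restart begins. This fixes $s$.
Because the adversary is oblivious, it also fixes $s'$ and the matrices
$A_{s'}\preceq A_s$, while the $R_j$ samples are fresh. By Lemma~\ref{lem:progress}, the
restart is unsuccessful with probability at most
$(11/12)^{R_j}\le e^{-R_j/12}\le(nj)^{-2}$. As $\sum_{j\ge1}(nj)^{-2}<2/n^2\le1/n$, all
restarts are successful with probability at least $1-1/n$. Assume that they are.

Consider a restart at time $s$, and let $w$ satisfy~\eqref{eq:success}. For
$s\le t\le s'$ we have $A_t\succeq A_{s'}$, so
\begin{equation}\label{eq:survive}
w^\top A_tw\ge(1-\eps/2)\|A_s\|\ge\theta,
\end{equation}
where $\theta$ is the threshold set on Line~\ref{line:theta} at time $s$. The first
inequality with $t=s$ gives $\theta\ge(1-\eps/2)^2\|A_s\|\ge(1-\eps)\|A_s\|$, which
is~(a).

By~\eqref{eq:survive}, the next restart, if any, happens at a time $t>s'$, and so
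$\Phi(A_t)<e^{-\eps/8}\,\Phi(A_s)$. At all times,
$\|A_T\|^{2K+1}\le\Phi(A_t)\le n\|A_0\|^{2K+1}$. Hence
$e^{(J-1)\eps/8}\le n\,e^{(2K+1)L}$, which is~(b).\qed

\subsection{Proof of the Progress Lemma}

The case $A=0$ is trivial, so scale both matrices to make $\|A\|=1$. Let $z=A^Kg$, so
that $w=z/\|z\|$, and let $\tau=\Tr A^{2K}\ge1$. By Lemma~\ref{lem:moments},
$\E\|z\|^2=\tau$ and $\E\|z\|^4\le3\tau^2$.

Jensen's inequality over the eigenvalues of $A$ gives
$\Phi(A)/n\ge(\tau/n)^{1+1/(2K)}$. Since $\tau\ge1$ and $K\ge4\eps^{-1}\ln n$, it follows
that $\Phi(A)\ge n^{-1/(2K)}\tau\ge e^{-\eps/8}\tau$. By Lemmas~\ref{lem:moments}
and~\ref{lem:trace} and the hypothesis,
\[
\E[z^\top Bz]=\Tr(A^{2K}B)\ge\Phi(B)\ge e^{-\eps/8}\,\Phi(A)
\ge e^{-\eps/4}\tau\ge(1-\eps/4)\,\tau .
\]
So the random variable $D=z^\top Bz-(1-\eps/2)\|z\|^2$ has mean at least $\eps\tau/4$.
Also $D\le\frac\eps2\|z\|^2$, because $B\preceq I$. By Cauchy--Schwarz,
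\[
\frac{\eps\tau}{4}\le\E[D]
\le\frac\eps2\,\E\bigl[\|z\|^2\,\mathbf 1_{D>0}\bigr]
\le\frac\eps2\sqrt{3\tau^2\Pr[D>0]}.
\]
Therefore $\Pr[D>0]\ge1/12$, and $D>0$ means that $w^\top Bw>1-\eps/2$.\qed

\section{Conclusion and Open Problems}\label{sec:open}

\paragraph{Upper Bounds.}
For $L=O(1)$, our bound allows $O(\eps^{-2}\log n)$ restarts, each of which runs the
power method from scratch. Can the dependence on $\eps$ be improved by using Chebyshev
polynomials in place of $A^K$, or by sharing work between restarts?

\paragraph{Adaptive Adversaries.}
Obliviousness is used exactly once, to fix $A_{s'}$ before the samples are drawn. Adil
and Saranurak also give a conditional lower bound for a restricted class of algorithms
against an adaptive adversary. Our argument has no bearing on that result, or on their
question of whether it extends to all algorithms.

\appendix
\section{The Original Algorithm of Adil and Saranurak}\label{app}

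The decision procedure of~\cite{AS25} assumes $\|A_0\|\le1+\eps/\log n$ and uses
$K=4\eps^{-1}\log\frac n\eps$, which we round up. It restarts, drawing $10\log n$
samples, at time $0$ and whenever all its samples have $w^\top A_tw<1-40\eps$. It halts
if all the fresh samples of a restart have $w^\top A_tw<1-\eps$. The key lemma of that
paper bounds the number of restarts by $O(\eps^{-2}\log n\log^5\frac n\eps)$. The
Progress Lemma gives a better bound for the same procedure.

\begin{proposition}
For $\eps>1/n$, with probability at least $1-1/n$, this procedure restarts
$O(\eps^{-1}\log n)$ times against an oblivious adversary.
\end{proposition}
\begin{proof}
We may assume $\eps<1/40$, since otherwise there is no restart after time $0$. The proof
of Lemma~\ref{lem:progress} needs only $K\ge4\eps^{-1}\ln n$. So each restart,
conditioned on the past, is successful in the sense of Section~\ref{sec:key} with
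probability at least $1/12$.

Every restart but the last happens at a time $s$ with $\|A_s\|\ge1-\eps$, as otherwise
the procedure halts. At such times $\Phi(A_s)$ lies between $(1-\eps)^{2K+1}$ and
$n(1+\eps)^{2K+1}$, and the ratio of these bounds is $n^{O(1)}$. If such a restart is
successful, one of its samples keeps a value of at least
$(1-\eps/2)(1-\eps)\ge1-40\eps$ through time $s'$. Then $\Phi$ drops by a factor
$e^{-\eps/8}$ by the next restart. Moreover $\Phi(A_t)$ never increases, since by the
Courant--Fischer theorem no eigenvalue of $A_t$ does. Hence every run has at most
$M=O(\eps^{-1}\log n)$ successful restarts.

Let $q=\lceil24M+96\ln n\rceil$. By the Chernoff bound, the probability that there are
$q$ or more restarts is at most $\Pr[\mathrm{Bin}(q,1/12)\le M]\le e^{-q/96}\le1/n$.
\end{proof}

\end{document}
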